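\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\mdeg}{\operatorname{mdeg}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}

\title[Schubert polynomials, matrix inversion, and the TASEP]{Schubert polynomials, matrix inversion, and the inhomogeneous TASEP with open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the inhomogeneous TASEP on a ring, adjacent particles $i<j$ swap at a rate which is the sum of a parameter of $i$ and a parameter of $j$. We introduce a version of this Markov chain with open boundaries, whose states are the $2^nn!$ signed permutations, and we show that the steady state of both chains is computed by matrix inversion. To a state $w$ we attach integers $N_{ij}$ and the variety of power series matrices $A(t)$, square on the ring and skew-symmetric in the open case, for which $t^{N_{ij}}$ divides $(A^{-1})_{ij}$. The steady state probability $\psi_w$ is an explicit product of rates times the multidegree of this variety. On the ring this answers a question of Kim and Williams. With open boundaries, we deduce that every $\psi_w$ is a nonnegative sum of Schubert polynomials, and is also a polynomial in the transition rates with nonnegative coefficients. The same argument gives a short new proof of the Lam--Williams conjecture, which was recently settled by Defant. We make no use of integrability.
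\end{abstract}

\maketitle

\section{Introduction}

The stationary distributions of exclusion processes are closely tied to special polynomials. For the \emph{asymmetric simple exclusion process} these are Macdonald polynomials when the lattice is a ring \cite{CGW}, and Askey--Wilson and Koornwinder polynomials when it is a segment with open boundaries \cite{CW,CGGW}. For the \emph{totally} asymmetric process (TASEP) on a ring with particle-dependent rates, they are Schubert polynomials \cite{LW,C,KW1,D}. This paper introduces a TASEP with particle-dependent rates and open boundaries, proves that it is Schubert positive, and explains the Schubert polynomials on both lattices by one formula.

Fix $n\ge2$. We use the \emph{letters} $1<2<\dots<n<\bar n<\dots<\bar2<\bar1$, with $\bar{\bar a}=a$. The symbols $a,b$ always denote unbarred letters. There is a variable $x_i$ for each of the $2n$ letters, and there are two more variables $\alpha,\beta$.

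\begin{Def}\label{def:TASEP}
In both of the following Markov chains, two adjacent letters $i\,j$ with $i<j$ become $j\,i$ at rate $x_i+x_{\bar j}$.
\begin{itemize}
\item The \emph{inhomogeneous TASEP on a ring} has as states the permutations $w_1\dots w_n$ of $1,\dots,n$, where $w_n$ is followed by $w_1$.
\item The \emph{inhomogeneous TASEP on a segment} has as states the words $w_1\dots w_n$ which contain exactly one of $a,\bar a$ for each $a$. In addition to the swaps, a first letter $\bar a$ becomes $a$ at rate $x_a+\alpha$, and a last letter $a$ becomes $\bar a$ at rate $x_a+\beta$.
\end{itemize}
\end{Def}

Both chains are irreducible (Lemma~\ref{lem:irr}). We rescale the steady state probabilities $\psi_w$ so that on the ring
\begin{equation}\label{eq:normring}
\psi_{12\dots n}=\prod_{a<b}(x_a+x_{\bar b})^{b-a-1},
\end{equation}
and on the segment
\begin{equation}\label{eq:normseg}
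\psi_{12\dots n}=\prod_{a<b}(x_a+x_{\bar b})^{b-a-1}(x_a+x_b)^{2n+1-a-b}\prod_a(x_a+\alpha)^{n+1-a}(x_a+\beta)^{n-a}.
\end{equation}
Table~\ref{table} shows the segment with $n=2$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c c c|}
\hline
State $w$ & Probability $\psi_w$ & $\mdeg X_w$\\
\hline
$12$ & $\sigma^2\alpha_1^2\alpha_2\beta_1$ & $1$\\
$\bar12$ & $\sigma^2\alpha_1\alpha_2\beta_1(\gamma+\beta_2)$ & $\gamma+\beta_2$\\
$2\bar1$ & $\sigma\alpha_1\alpha_2\beta_1(\gamma+\beta_2)(\alpha_1+\beta_2)$ & $(\gamma+\beta_2)(\alpha_1+\beta_2)$\\
$21$ & $\sigma^2\alpha_1\alpha_2Q$ & $\sigma Q$\\
$\bar2\bar1$ & $\sigma^2\alpha_1\beta_1^2\beta_2$ & $\sigma\beta_1\beta_2$\\
$\bar21$ & $\sigma^2\alpha_1\beta_1\beta_2(\gamma+\alpha_2)$ & $\sigma\beta_1\beta_2(\gamma+\alpha_2)$\\
$1\bar2$ & $\sigma\alpha_1\beta_1\beta_2(\gamma+\alpha_2)(\alpha_1+\beta_2)$ & $\sigma\beta_1\beta_2(\gamma+\alpha_2)(\alpha_1+\beta_2)$\\
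$\bar1\bar2$ & $\sigma^2\beta_1\beta_2Q$ & $\sigma^2\beta_1\beta_2Q$\\
\hline
\end{tabular}
\medskip
\caption{The segment with $n=2$. The rates are $\gamma=x_1+x_{\bar2}$, $\sigma=x_1+x_2$, $\alpha_a=x_a+\alpha$ and $\beta_a=x_a+\beta$, and $Q=\gamma\alpha_1+\gamma\beta_2+\alpha_2\beta_2$. The last column refers to Definition~\ref{def:X}.}
\label{table}
\end{table}

The ring model is due to Lam and Williams \cite{LW} when all $x_{\bar b}=0$, and to Cantini \cite{C} in general; putting $x_{\bar b}=-y_{n+1-b}$ gives the notation of \cite{KW1}. Lam and Williams conjectured that each $\psi_w$ is a nonnegative sum of Schubert polynomials. For their rates, a multiline queue formula was proposed by Ayyer and Linusson \cite{AL} and proved by Arita and Mallick \cite{AM}. Kim and Williams \cite{KW1,KW2} used Cantini's exchange equations to factor $\psi_w$ into double Schubert polynomials when $w$ is evil-avoiding. They asked whether every state has a variety whose class is $\psi_w$ \cite[Section 11]{KW2}. Very recently Defant \cite{D} proved the Lam--Williams conjecture, for Cantini's general rates. He derives a coefficient formula from the exchange equations and interprets it as a pushforward from a tower of projective bundles.

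When all $x_i=\frac12$, the segment model is the totally asymmetric case of the multispecies open exclusion process of \cite{CGGW}, with arbitrary boundary rates. It then contains Lam's chain of type $C$ \cite{L,AALP}, and it projects to the open TASEP of \cite{DEHP} if one remembers only which sites carry a bar. To our knowledge, the particle-dependent version has not been studied.

Our formula needs two definitions. Let $I$ be the set of letters. On the segment we add to $I$ two \emph{boundary indices} $L=\bar L$ and $R=\bar R$, with $x_L=\alpha$ and $x_R=\beta$. On the segment a \emph{pair} is any two-element subset of $I$. On the ring a \emph{pair} is a subset of the form $\{a,\bar b\}$.

\begin{Def}\label{def:N}
Given a state $w$, define real numbers $p_i$ for $i\in I$, with $p_{\bar a}=-p_a$, $p_L=\frac12$ and $p_R=0$, as follows. Modulo $1$,
\[
p_{w_k}\equiv \frac kn\quad\text{on the ring},\qquad p_{w_k}\equiv\frac{k-n-1}{2n+2}\quad\text{on the segment}.
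\]
The integer parts are fixed by $-1\le p_n<0$ and $0<p_{a+1}-p_a<1$. For each pair $\{i,j\}$, the \emph{winding number} is
\begin{equation}\label{eq:N}
N_{ij}=\max(0,\lfloor p_i+p_j\rfloor).
\end{equation}
\end{Def}

\begin{Def}\label{def:X}
Let $K$ be large. Let $\A$ be the vector space of skew-symmetric $I\times I$ matrices $A$ over $\C[t]/(t^K)$ such that $A_{ij}=0$ unless $\{i,j\}$ is a pair. We give every coefficient of $A_{ij}$ the weight $x_i+x_j$. Define
\[
X_w=\overline{\{A\in\A \ :\ A\text{ is invertible and } t^{N_{ij}}\text{ divides }(A^{-1})_{ij}\text{ for all pairs}\}}.
\]
We write $\mdeg X_w$ for its multidegree, that is, its torus-equivariant cohomology class. It does not depend on $K$.
\end{Def}

On the ring, $A$ is determined by the $n\times n$ matrix $C=(A_{a\bar b})$, and the conditions say that $(C^{-1})_{ab}$ is divisible by $t^{\lfloor p_b-p_a\rfloor}$ for all $a<b$.

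\begin{Th}\label{thm:main}
On the ring and on the segment, for every state $w$, the variety $X_w$ is irreducible of codimension $\sum N_{ij}$, and
\[
\psi_w=\frac{\psi_{12\dots n}}{\prod_{\{i,j\}}(x_{\bar i}+x_{\bar j})^{N_{ij}}}\cdot\mdeg X_w .
\]
The first factor is a product of transition rates, and $\psi_w$ is itself the multidegree of $X_w\times Y_w$ for a coordinate subspace $Y_w\subseteq\A$.
\end{Th}

In particular, when all rates equal $1$, the integer $\psi_w$ is the degree of $X_w$.

\begin{Ex}
For $w=1324$ on the ring, the conditions say that the entries $(1,3)$, $(1,4)$, $(2,4)$ of $C(0)^{-1}$ vanish. Equivalently, the northeast $2\times3$ and $3\times2$ corners of $C(0)$ have rank at most $1$. So $\psi_w$ is $x_1+x_{\bar4}$ times the double Schubert polynomial $\Sym_{1432}$, in agreement with \cite[Table 1]{KW1}.

For $w=\bar12$ on the segment, $(p_1,p_2)=(-\frac23,-\frac16)$, and the only nonzero winding number is $N_{\bar1L}=1$. So $X_w$ is cut out by the Pfaffian of $A(0)$ on the indices $1,2,\bar2,R$, and $\mdeg X_w=x_1+x_2+x_{\bar2}+\beta$.
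\end{Ex}

Theorem~\ref{thm:main} gives the following positivity theorem for open boundaries.

\begin{Th}\label{thm:pos}
Let $w$ be any state of the inhomogeneous TASEP on a segment.
\begin{enumerate}
\item $\psi_w$ is a nonnegative integer combination of the polynomials
\[
\alpha^k\beta^l\,\Sym_u(x_1,\dots,x_n,x_{\bar n},\dots,x_{\bar1}),
\]
where $\Sym_u$ ranges over Schubert polynomials. The same holds for $\mdeg X_w$.
\item $\psi_w$ can be written as a polynomial in the transition rates with nonnegative integer coefficients.
\item Write $\psi_w=\sum c_\mu x^\mu$ in the variables $(x_i)_{i\in I}$. The set $\{\mu: c_\mu\ne0\}$ is M-convex, so $\psi_w$ has a saturated Newton polytope. Moreover $c_\mu^2\ge c_{\mu+e_i-e_j}c_{\mu-e_i+e_j}$ for all $\mu,i,j$.
\end{enumerate}
\end{Th}

\begin{Rem}
The proof applies to the ring as well, where the basis in (1) becomes $\Sym_u(x_1,\dots,x_n)\Sym_v(x_{\bar n},\dots,x_{\bar1})$. That case of (1) is Defant's theorem \cite{D}. We do not obtain a combinatorial rule for the Schubert coefficients, and we do not treat Lam's chains of types $B$ and $D$.
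\end{Rem}

\begin{Rem}
A precedent for Theorem~\ref{thm:main} is the theorem of Knutson and Zinn-Justin \cite{KZJ} that the steady state of the Brauer loop model consists of multidegrees. Their proof, like those of \cite{C,KW2,D}, rests on exchange equations. We instead lift the chain to alcoves, following Lam \cite{L}, and cut $X_w$ by one Pfaffian. This gives the balance equation at $w$ as an \emph{inequality}. Since the chain is recurrent, all of these inequalities must be equalities.
\end{Rem}

\section{Background on Schubert polynomials and multidegrees}\label{sec:background}

Let $\partial_kF=(F-s_kF)/(z_k-z_{k+1})$, where $s_k$ exchanges $z_k$ and $z_{k+1}$. The Schubert polynomials $\Sym_u$, for $u\in S_\infty$, form a basis of $\Z[z_1,z_2,\dots]$. They are homogeneous, $\Sym_{\mathrm{id}}=1$, and $\partial_k\Sym_u$ is $\Sym_{us_k}$ if $u(k)>u(k+1)$ and $0$ otherwise. So each Schubert coefficient of a polynomial is found by applying a sequence of divided differences and then setting $z=0$.

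Let $V$ be a vector space with coordinates whose weights have the form $x_i+x_j$, and let $T=(\C^*)^I$ act accordingly. A closed $T$-stable subscheme $X\subseteq V$ has a multidegree $\mdeg X\in\Z[x_i]$, with the following properties \cite[Chapter 8]{MS}.
\begin{enumerate}
\item[(M1)] It is the sum of the multidegrees of the top-dimensional components of $X$, counted with multiplicity.
\item[(M2)] The multidegree of a coordinate subspace is the product of the weights of the coordinates which vanish on it.
\item[(M3)] It is unchanged on passing to an initial ideal.
\item[(M4)] If $X$ is an irreducible variety, and $\Phi$ is a polynomial of weight $E$ which does not vanish identically on $X$, then $\mdeg(X\cap\{\Phi=0\})=E\cdot\mdeg X$.
\end{enumerate}
By (M1)--(M3), the multidegree of a nonempty $X$ is a nonempty sum of products of weights. In particular it is positive when all $x_i$ are positive.

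The next lemma is due to Joseph \cite{J}; see also \cite{KZJ}.

\begin{Lemma}\label{lem:sweep}
Let $V$ be a representation of $GL_m$ times a torus. Let $X\subseteq V$ be an irreducible closed subvariety which is stable under this torus and under the lower triangular group $B\subset GL_m$. Let $P_k\supset B$ be the $k$th minimal parabolic subgroup. Then
\[
\partial_k\mdeg X=e\cdot\mdeg(P_kX),
\]
where $e$ is the degree of the map $P_k\times_BX\to P_kX$, taken to be $0$ if $P_kX=X$. The variety $P_kX$ is again closed, irreducible and $B$-stable.
\end{Lemma}

For example, the line $\{v_1=0\}\subset\C^2$ is $B$-stable with multidegree $z_1$, and $\partial_1z_1=1=\mdeg\C^2$.

We also need Jacobi's identity for Pfaffians. If $A$ is an invertible skew-symmetric $I\times I$ matrix, and $I=S\sqcup D$ with $|S|$ even, then the principal submatrices satisfy
\begin{equation}\label{eq:jacobi}
\Pf(A_S)=\pm\Pf(A)\,\Pf\big((A^{-1})_D\big).
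\end{equation}

\section{States, bonds and alcoves}\label{sec:alcoves}

From now on we treat the two lattices together. On the ring we identify states which differ by a rotation. This does not change the balance equations, since $\psi_w$ is invariant under rotation.

\begin{Def}
The \emph{bonds} of a state $w$ are the pairs $\{w_k,\bar w_{k+1}\}$. Here $k\in\Z/n$ on the ring, while on the segment $0\le k\le n$, with $w_0=L$ and $w_{n+1}=R$. A bond is \emph{active} if a transition can occur there. That is, $w_k<w_{k+1}$ for a bond between two sites, $w_1$ is barred for the left boundary bond, and $w_n$ is unbarred for the right one.
\end{Def}

The bonds form a perfect matching of $I$. By Definition~\ref{def:TASEP}, the transition at an active bond $\{i,j\}$ has rate $x_i+x_j$. So if $S$ is the union of the active bonds, the total rate of leaving $w$ is
\begin{equation}\label{eq:exit}
E(w)=\sum_{i\in S}x_i.
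\end{equation}

We now let the numbers $p_i$ of Definition~\ref{def:N} vary.

\begin{Def}
Consider points $p\in\R^I$ with $p_{\bar a}=-p_a$, $p_L=\frac12$ and $p_R=0$. The \emph{chamber} is defined by $p_1<\dots<p_n$, together with $p_n<0$ on the segment. An \emph{alcove} is a region into which the chamber is cut by the hyperplanes $p_i+p_j\in\Z$, where $\{i,j\}$ runs over the pairs with $j\ne\bar i$. We denote an alcove by any of its points. It has winding numbers $N_{ij}(p)$ given by \eqref{eq:N}, and a state $w(p)$:
\begin{itemize}
\item on the ring, $w(p)$ lists the letters $a$ in the cyclic order of the points $p_a\in\R/\Z$;
\item on the segment, $w(p)$ lists from left to right the letters $i$ for which $p_i$ lies in $(-\frac12,0)$ modulo $1$.
\end{itemize}
An alcove is \emph{sorted} if its state is $12\dots n$.
\end{Def}

These are the dominant alcoves of type $\widetilde A_{n-1}$ and $\widetilde C_n$. The point attached to $w$ in Definition~\ref{def:N} lies in an alcove with state $w$. For $w=12\dots n$ we call this alcove $p^0$; all its winding numbers are $0$. For a pair $\{i,j\}$ put
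\[
\delta_{ij}=\lfloor p_i+p_j\rfloor+1-p_i-p_j\in(0,1].
\]

\begin{Lemma}\label{lem:alcove}
Let $p$ be an alcove with state $w$.
\begin{enumerate}
\item[(a)] If $\{i,j\}$ is an active bond of $w$ then $p_i+p_j<0$. If it is an inactive bond then $p_i+p_j>0$.
\item[(b)] If $\{i,j\}$ is a bond and $\{i,k\}$ is a different pair, then $\delta_{ij}<\delta_{ik}$.
\item[(c)] For each inactive bond $\{i,j\}$ there is an alcove $p'$ whose winding numbers are those of $p$ with $N_{ij}$ increased by $1$. There is a transition $w(p')\to w$ of rate $x_{\bar i}+x_{\bar j}$, and each transition into $w$ arises from exactly one inactive bond. We write $p\lessdot p'$.
\item[(d)] If $q$ is an alcove with $N_{ij}(p)\le N_{ij}(q)$ for all pairs, then there is a chain $p\lessdot\dots\lessdot q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The function $i\mapsto p_i$ is increasing on the letters which can occur in a state. This settles the bonds between two sites. At the right boundary, $p_{w_n}<0$ exactly when $w_n$ is unbarred. At the left boundary, $p_{\bar w_1}$ lies in $(0,\frac12)$ modulo $1$. So it is positive if $w_1$ is unbarred, and less than $-\frac12$ if $w_1$ is barred.

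(b) The number $\delta_{ik}$ is the length of the arc in $\R/\Z$ which runs forward from $p_i$ to $-p_k$. On the ring, $\delta_{a\bar b}$ is the arc from $p_a$ to $p_b$. For fixed $a$, or for fixed $b$, it is shortest exactly when $b$ follows $a$ in $w$.

On the segment let $q_k\in(-\frac12,0)$ be congruent to $p_{w_k}$. The points $-p_k$, for $k\in I$, are distinct modulo $1$. In cyclic order they are
\[
\begin{array}{c|cccccccc}
-p_k&-\frac12&q_1&\cdots&q_n&0&-q_n&\cdots&-q_1\\ \hline
k&L&\bar w_1&\cdots&\bar w_n&R&w_n&\cdots&w_1
\end{array}
\]
The point $p_i$ is congruent to the one labeled $\bar i$, and the next label is the bond partner of $i$.

(c) The numbers $\delta_{ij}$ for the bonds are the gaps between consecutive points. The alcove is the region in which these gaps remain positive, so its walls correspond to the bonds. On crossing the wall of $\{i,j\}$, the sum $p_i+p_j$ increases through an integer. In the state, two neighbors are exchanged, or the letter at one end gains or loses its bar.

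Every hyperplane which meets the chamber has a unique equation $p_i+p_j=m$ with $\{i,j\}$ a pair and $m\ge1$ an integer. Crossing it changes $N_{ij}$ by $1$ and changes no other winding number. By (a), the wall of an inactive bond is of this form, and $N_{ij}$ increases. The bond $\{i,j\}$ is replaced by the active bond $\{\bar i,\bar j\}$, whose transition restores $w$. Conversely, every transition leaves an inactive bond at the place where it occurred.

(d) Follow a generic straight line from $p$ to $q$. It stays in the chamber and crosses one wall at a time. Each $p_i+p_j$ is monotone along it, so no winding number decreases. By (a), crossing the wall of an active bond would leave the chamber or decrease $N_{\bar i\bar j}$. So every crossing is of the kind described in (c).
\end{proof}

\begin{Lemma}\label{lem:irr}
When the rates are positive, both chains are irreducible.
\end{Lemma}

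\begin{proof}
Let $p$ be an alcove with state $w$. For a large integer $m$, the alcove $q$ given by $q_a=p^0_a-m(n+1-a)$ is sorted, and its winding numbers are at least those of $p$. By Lemma~\ref{lem:alcove}(d) there is a chain $p^0\lessdot\dots\lessdot p\lessdot\dots\lessdot q$. Read backwards, it gives transitions from $12\dots n$ to $w$ and on to $12\dots n$. On the ring, moving the letter $1$ forward $n-1$ times rotates a state by one site, so the chain is also irreducible before rotations are identified.
\end{proof}

\section{Main results}\label{sec:main}

For an alcove $p$, let $H_p\subseteq\A$ be the linear space of matrices $M$ such that $t^{N_{ij}(p)}$ divides $M_{ij}$ for all pairs. Let $X_p^\circ$ be the set of invertible $A\in\A$ with $A^{-1}\in H_p$, and let $X_p$ be its closure. Put
\[
r(p)=\prod_{\{i,j\}}(x_{\bar i}+x_{\bar j})^{N_{ij}(p)}.
\]
This is a product of transition rates, by Lemma~\ref{lem:alcove}(c,d). Once $K$ is at least $1$ and at least every $N_{ij}(p)$, increasing $K$ only multiplies $X_p$ by a vector space. So in each argument we may take $K$ as large as needed.

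We prove Theorem~\ref{thm:main} in the following stronger form.

\begin{Th}\label{thm:alcove}
For every alcove $p$ we have $\mdeg X_p=r(p)\,\psi_{w(p)}/\psi_{12\dots n}$.
\end{Th}

\begin{Lemma}\label{lem:variety}
The variety $X_p$ is $T$-stable and irreducible, of codimension $\sum N_{ij}(p)$. Suppose $p_i<p_j$, and on the ring suppose that $i,j$ are both barred or both unbarred. Then $X_p$ is stable under adding a multiple of row and column $i$ to row and column $j$.
\end{Lemma}

\begin{proof}
Inversion is an automorphism of the open set $\{\Pf A(0)\neq0\}$ of $\A$. The space $H_p$ meets this open set, because the pairs $\{a,\bar a\}$ and $\{L,R\}$ have winding number $0$. This gives the irreducibility and the codimension.

Replacing $A$ by $gAg^{\mathsf T}$ replaces $M=A^{-1}$ by $g^{-\mathsf T}Mg^{-1}$. A diagonal $g$ preserves $H_p$. The operation in the statement subtracts a multiple of row and column $j$ of $M$ from row and column $i$. It preserves $H_p$ because $N_{jk}\ge N_{ik}$ for $k\neq i,j$.
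\end{proof}

\begin{Lemma}\label{lem:sorted}
If $p$ is sorted, then $X_p$ is the coordinate subspace of matrices $A$ such that $t^{N_{\bar i\bar j}(p)}$ divides $A_{ij}$ for all pairs. Hence $\mdeg X_p=r(p)$.
\end{Lemma}

\begin{proof}
We can write $p_a=\lambda_a+q_a$, where the $\lambda_a$ are integers and $q_1<\dots<q_n$. Here $q_n<q_1+1$ on the ring, and all $q_a$ lie in $(-\frac12,0)$ on the segment. The chamber inequalities give $\lambda_1\le\dots\le\lambda_n$, and on the segment $\lambda_n\le0$. Put $\lambda_{\bar a}=-\lambda_a$ and $\lambda_L=\lambda_R=0$. Then \eqref{eq:N} becomes $N_{ij}=\max(0,\lambda_i+\lambda_j)$.

Lift an invertible $A\in\A$ to a skew-symmetric matrix over $\C[[t]]$, and let $\Lambda=\operatorname{diag}(t^{\lambda_i})$. Then $A^{-1}\in H_p$ if and only if $\Lambda^{-1}A^{-1}\Lambda^{-1}$ has entries in $\C[[t]]$. Since $\det\Lambda=1$, the determinant of this matrix is a unit of $\C[[t]]$. So the condition holds if and only if the inverse matrix $\Lambda A\Lambda$ has entries in $\C[[t]]$, which is the claim.
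\end{proof}

The next proposition is the key step. It produces a function whose weight is the rate of leaving a state, and whose zeros correspond to the ways of entering it.

\begin{Prop}\label{prop:key}
For every alcove $p$ there is a polynomial function $\Phi_p$ on $\A$, of weight $E(w(p))$, which does not vanish identically on $X_p$, but vanishes on $X_{p'}$ whenever $p\lessdot p'$.
\end{Prop}

\begin{proof}
Let $S$ and $D$ be the unions of the active and the inactive bonds of $w(p)$. Let $\nu$ be the sum of $N_{ij}(p)$ over the inactive bonds. We take
\[
\Phi_p(A)=\text{the coefficient of $t^\nu$ in }\Pf(A_S).
\]
By \eqref{eq:exit} it has weight $E(w(p))$.

Let $\mathfrak m$ be any perfect matching of $D$ by pairs. Then
\[
\sum_{\{i,j\}\in\mathfrak m}N_{ij}\ \ge\sum_{\{i,j\}\in\mathfrak m}\lfloor p_i+p_j\rfloor\ =\ \sum_{i\in D}p_i-\frac{|D|}2+\sum_{\{i,j\}\in\mathfrak m}\delta_{ij}.
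\]
When $\mathfrak m$ consists of the inactive bonds, the inequality is an equality by Lemma~\ref{lem:alcove}(a). By Lemma~\ref{lem:alcove}(b), this matching is the unique minimizer of the right side. So every other matching has $\sum N_{ij}>\nu$.

Now let $A\in X_p^\circ$ and $M=A^{-1}$, and let $m_{ij}$ be the coefficient of $t^{N_{ij}}$ in $M_{ij}$. The Pfaffian of $M_D$ is a signed sum over perfect matchings, so
\[
\Pf(M_D)\equiv\pm\, t^\nu\prod_{\text{inactive bonds}}m_{ij}\pmod{t^{\nu+1}}.
\]
By \eqref{eq:jacobi}, on $X_p^\circ$ we have
\[
\Phi_p(A)=\pm\Pf A(0)\prod_{\text{inactive bonds}}m_{ij}.
\]
This is not identically zero, since the $m_{ij}$ are coordinates on $H_p$. If $p'$ corresponds to the bond $\{i,j\}$, then $X_{p'}^\circ$ is the locus $m_{ij}=0$ in $X_p^\circ$, so $\Phi_p$ vanishes on $X_{p'}$.
\end{proof}

The function $\Phi_p$ could still vanish on components of $X_p\setminus X_p^\circ$. The Markov chain rules this out.

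\begin{proof}[Proof of Theorem~\ref{thm:alcove}]
Both sides are rational functions, so we may assume that all $x_i$, $i\in I$, are positive real numbers. By Lemma~\ref{lem:variety} and Proposition~\ref{prop:key}, the varieties $X_{p'}$ with $p\lessdot p'$ are distinct components of $X_p\cap\{\Phi_p=0\}$. Multidegrees are positive, so (M1) and (M4) give
\begin{equation}\label{eq:ineq}
E(w(p))\,\mdeg X_p\ \ge\ \sum_{p\lessdot p'}\mdeg X_{p'}.
\end{equation}

Let $f(p)=r(p)\psi_{w(p)}/\psi_{12\dots n}$, which is positive. By Lemma~\ref{lem:alcove}(c), the transition $w(p')\to w(p)$ has rate $r(p')/r(p)$. So the balance equation at $w(p)$ reads
\begin{equation}\label{eq:balance}
E(w(p))\,f(p)=\sum_{p\lessdot p'}f(p').
\end{equation}
Therefore
\begin{equation}\label{eq:P}
P(p,p')=\frac{f(p')}{E(w(p))f(p)}\qquad(p\lessdot p')
\end{equation}
defines a random walk on alcoves. These probabilities depend only on the state $w(p)$ and the chosen bond. So the states along the walk form a finite Markov chain, the time reversal of the jump chain of the TASEP. It is irreducible by Lemma~\ref{lem:irr}. Let $\tau$ be the first time at which the walk is in a sorted alcove. Then there are constants $c$ and $\theta<1$ such that, from every starting alcove,
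\begin{equation}\label{eq:tail}
\Pr(\tau>k)\le c\,\theta^k .
\end{equation}

Put $h(p)=\mdeg X_p/f(p)>0$. By \eqref{eq:ineq},
\begin{equation}\label{eq:super}
h(p)\ge\sum_{p\lessdot p'}P(p,p')h(p').
\end{equation}
By Lemma~\ref{lem:sorted}, $h=1$ on sorted alcoves. Iterating \eqref{eq:super} up to time $\min(k,\tau)$ gives $h(p)\ge\Pr(\tau\le k)$. Letting $k\to\infty$, we get $h\ge1$ everywhere.

If $h(p)=1$, then \eqref{eq:super} now forces $h(p')=1$ for all $p'\gtrdot p$. We have $h(p^0)=1$, and every alcove is reached from $p^0$ by Lemma~\ref{lem:alcove}(d). So $h=1$ everywhere.
\end{proof}

In particular \eqref{eq:ineq} is an equality. So there are no further components and no higher multiplicities, and we have an equality of cycles
\begin{equation}\label{eq:cycle}
[X_p\cap\{\Phi_p=0\}]=\sum_{p\lessdot p'}[X_{p'}].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be the point attached to $w$ in Definition~\ref{def:N}, so that $X_w=X_p$. By Lemma~\ref{lem:variety} and Theorem~\ref{thm:alcove}, only the statement about the first factor remains.

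Put $p^*_a=a-n-1-p_a$. The inequalities in Definition~\ref{def:N} show that $p^*$ lies in an alcove. For $m\in\Z$ and $y\notin\Z$ we have $\lfloor y\rfloor+\lfloor m-y\rfloor=m-1$. Hence, for $a<b$, the sum $N_{ij}(p)+N_{ij}(p^*)$ takes the values
\[
b-a-1,\qquad 2n+1-a-b,\qquad n+1-a,\qquad n-a
\]
on the pairs $\{\bar a,b\}$, $\{\bar a,\bar b\}$, $\{\bar a,L\}$, $\{\bar a,R\}$ respectively. (Only the first kind occurs on the ring.) It is $0$ on all other pairs. Comparing with \eqref{eq:normring} and \eqref{eq:normseg} gives $r(p)r(p^*)=\psi_{12\dots n}$. So the first factor is $r(p^*)$, which is the multidegree of
\begin{equation}\label{eq:Y}
Y_w=\{A\in\A\ :\ t^{N_{\bar i\bar j}(p^*)}\text{ divides }A_{ij}\text{ for all pairs}\}.\qedhere
\end{equation}
\end{proof}

Small winding numbers give a single Schubert polynomial.

\begin{Prop}\label{prop:single}
Suppose all winding numbers of $w$ are at most $1$. On the ring, $\mdeg X_w$ is a double Schubert polynomial in $(x_1,\dots,x_n;-x_{\bar n},\dots,-x_{\bar1})$. On the segment, it is a fixed-point-free involution Schubert polynomial in the variables $(x_i)_{i\in I}$, listed in increasing order of $p_i$.
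\end{Prop}

\begin{proof}
Take $K=1$. By Lemma~\ref{lem:variety}, $X_w$ is an irreducible subvariety of the $n\times n$ matrices stable under a Borel subgroup of $GL_n\times GL_n$, or of the skew-symmetric matrices stable under a Borel subgroup of $GL_{2n+2}$. Each of these groups has finitely many orbits, so $X_w$ is an orbit closure. The multidegrees of the orbit closures are the double Schubert polynomials in the first case \cite{KM}, and the fixed-point-free involution Schubert polynomials in the second \cite{WY,HMP}.
\end{proof}

On the ring, with $w_1=1$, the hypothesis says that $w^{-1}$ has at most one descent. These are the states treated by the cases $k\le1$ of the main theorem of \cite{KW1}.

\section{Positivity}\label{sec:pos}

We now prove Theorem~\ref{thm:pos}. Throughout, $Z=X_w\times Y_w\subseteq\A\oplus\A$, so that $\psi_w=\mdeg Z$.

\begin{proof}[Proof of Theorem~\ref{thm:pos}(1)]
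Let $B\subset GL_{2n}$ be lower triangular for the order $1<\dots<n<\bar n<\dots<\bar1$. It acts on $\A$ by $A\mapsto gAg^{\mathsf T}$, fixing the indices $L$ and $R$. Since $p_i$ increases along this order, $X_w$ is $B$-stable by Lemma~\ref{lem:variety}. Since $p^*_{\bar i}$ decreases along it, the divisibility conditions in \eqref{eq:Y} become weaker in later rows, so $Y_w$ is $B$-stable too.

For any $m\ge 2n$, append $m-2n$ new letters after $\bar1$, and replace $Z$ by its preimage in the space of pairs of larger skew-symmetric matrices. The preimage has the same multidegree and is stable under the lower triangular subgroup of $GL_m$. By Lemma~\ref{lem:sweep}, any sequence of divided differences in the letter variables takes $\psi_w$ to a nonnegative integer multiple of a multidegree. The result is thus a sum of products of weights $x_i+x_j$. Setting the letter variables to $0$ leaves a polynomial in $\alpha,\beta$ with nonnegative integer coefficients. Every Schubert coefficient of $\psi_w$ is obtained in this way. The same argument applies to $X_w$ alone.

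On the ring we use $GL_n\times GL_n$, acting separately on the unbarred and barred letters, and take divided differences in each of the two alphabets.
\end{proof}

Not every weight $x_i+x_j$ is a transition rate; for example $x_a+x_{\bar a}$ and $\alpha+\beta$ are not. To prove (2), we show that these weights do not occur in a suitable Gr\"obner degeneration of $X_p$. We use the random walk \eqref{eq:P} again, with the opposite inequality.

\begin{proof}[Proof of Theorem~\ref{thm:pos}(2)]
Call the coefficients of $A_{ij}$ \emph{good} coordinates if $\{i,j\}$ is an active bond of some state, and \emph{bad} otherwise. The weight of a good coordinate is a transition rate. Order monomials first by total degree, next by declaring those with fewer bad factors to be larger, and then lexicographically.

Fix positive values of the $x_i$ and a number $s\ge0$. For a coordinate $v$, let $\omega(v)$ be its weight if $v$ is good, and its weight plus $s$ if $v$ is bad. Extend $\omega$ additively to monomials. Let $J$ be a $T$-stable ideal of $\C[\A]$. The top-dimensional components of its initial ideal are coordinate subspaces $\{v=0\text{ for }v\in F\}$, with multiplicities $m_F$. Define
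\[
\mu_s(J)=\sum_Fm_F\prod_{v\in F}\omega(v).
\]
We write $\mu_s(p)$ when $J$ is the ideal of $X_p$. This does not depend on $K$, and $\mu_0(p)=\mdeg X_p$. It suffices to show that $\mu_s(p)\le\mu_0(p)$ for some $s>0$. For then no set $F$ contains a bad coordinate, so $\mdeg X_p$ is a sum of products of rates, and Theorem~\ref{thm:main} finishes the proof.

We first claim that
\begin{equation}\label{eq:sub}
E(w(p))\,\mu_s(p)\ \le\ \sum_{p\lessdot p'}\mu_s(p').
\end{equation}
Let $\mathfrak a_y$ be the ideal spanned by the monomials with $\omega\ge y$, and put $\ell_J(y)=\dim\C[\A]/(J+\mathfrak a_y)$. The initial term of a $T$-homogeneous polynomial has the least value of $\omega$ among its terms. So $\ell_J(y)$ counts the monomials with $\omega<y$ which lie outside the initial ideal of $J$. If $J$ has dimension $d$, then
\begin{equation}\label{eq:growth}
\ell_J(y)\sim\frac{\mu_s(J)}{\prod_v\omega(v)}\cdot\frac{y^d}{d!}\qquad(y\to\infty),
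\end{equation}
where the product is over all coordinates.

Now let $J$ be the ideal of $X_p$, let $J'=J+(\Phi_p)$, and let $E=E(w(p))$. Every monomial of $\Phi_p$ has $\omega\ge E$, so there is an exact sequence
\[
\C[\A]/(J+\mathfrak a_{y-E})\xrightarrow{\ \Phi_p\ }\C[\A]/(J+\mathfrak a_y)\longrightarrow\C[\A]/(J'+\mathfrak a_y)\longrightarrow0 .
\]
Thus $\ell_J(y)\le\ell_J(y-E)+\ell_{J'}(y)$, and so $\ell_J(y)\le\sum_{k\ge0}\ell_{J'}(y-kE)$. The dimension of $J'$ is one less than that of $J$, so \eqref{eq:growth} gives $E\mu_s(J)\le\mu_s(J')$. A Gr\"obner degeneration is a flat one-parameter family, and specialization in such families is additive on cycles \cite[Section 11.1]{F}. So \eqref{eq:cycle} gives $\mu_s(J')=\sum\mu_s(p')$. This proves \eqref{eq:sub}.

Put $h_s(p)=\mu_s(p)/\mu_0(p)$. By Theorem~\ref{thm:alcove}, $\mu_0(p)$ is the function $f(p)$ in \eqref{eq:P}. So \eqref{eq:sub} says that
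\[
h_s(p)\le\sum_{p\lessdot p'}P(p,p')h_s(p').
\]
If $p$ is sorted, then $X_p$ is cut out by good coordinates, by Lemma~\ref{lem:sorted} and Lemma~\ref{lem:alcove}(c,d). So $h_s(p)=1$ in this case. In general $h_s(p)\le\kappa^{\operatorname{codim}X_p}$, where $\kappa=1+s/\min_ix_i$, and the codimension grows by $1$ at each step of the walk. Iterating up to time $\min(k,\tau)$ and using \eqref{eq:tail}, we obtain
\[
h_s(p)\le1+c\,\theta^k\kappa^{k+\operatorname{codim}X_p}.
\]
Choose $s>0$ so small that $\theta\kappa<1$, and let $k\to\infty$. Then $h_s(p)\le1$, as required.
\end{proof}

Part (3) uses only the irreducibility of $Z$. The argument is a standard one; compare \cite{CLM}.

\begin{proof}[Proof of Theorem~\ref{thm:pos}(3)]
Let $m>\deg\psi_w$, and let $W=(\PP^m)^I$, with hyperplane classes $\eta_i$. The $T$-representation $\A\oplus\A$ gives a vector bundle on $W$ which is a sum of line bundles of classes $\eta_i+\eta_j$. This bundle is generated by its space $\Gamma$ of global sections. So the pairs $(z,[\phi])\in W\times\PP(\Gamma)$ with $\phi(z)\in Z$ form an irreducible variety $\widetilde Z$. Its class is $\psi_w$ evaluated at $x_i=\eta_i+\eta/2$, where $\eta$ is the hyperplane class of $\PP(\Gamma)$. Hence
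\[
c_\mu=\int_{\widetilde Z}\eta^{\dim\PP(\Gamma)}\prod_i\eta_i^{m-\mu_i}.
\]
The volume polynomial of nef classes on an irreducible projective variety is Lorentzian \cite[Theorem 4.6]{BH}. This property is preserved by taking partial derivatives and by setting a variable to $0$. Therefore $\sum_\mu c_\mu\prod_iz_i^{m-\mu_i}/(m-\mu_i)!$ is Lorentzian. A Lorentzian polynomial has M-convex support, and its normalized coefficients are log-concave in each direction $e_i-e_j$ \cite[Sections 2 and 4.1]{BH}. Both properties are unchanged when each $\mu_i$ is replaced by $m-\mu_i$.
\end{proof}

\end{document}
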